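# Robust heteroclinic intersections for heterochaos horseshoe maps: a short proof without invariant surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Saiki, Takahasi and Yorke on the heteroclinic set of two coupled horseshoes in $\mathbb R^3$. One estimate on differences of orbits replaces normally hyperbolic manifolds, curvature bounds and holonomy estimates. An elementary subdivision replaces the Hunt–Kan–Yorke theorem. The proof needs weaker assumptions on the rates and gives sharper dimension bounds. We also show that the original statements omit an interleaving hypothesis, and that this hypothesis is exactly what is needed.

## 1. Setting and results

### The maps

Points of $\mathbb R^3$ are written $(x,y,z)$. A *block* is a product $X=X_u\times X_c\times X_s$ of nondegenerate compact intervals. We write $I\Subset J$ for $I\subset\operatorname{int}J$.

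Let $A,B,C,D$ be pairwise disjoint blocks in $[0,1]^3$, with $D$ an $x$-translate of $A$ and $C$ a $y$-translate of $B$. Let $A^*,B^*,C^*,D^*$ be pairwise disjoint blocks in $[0,1]^3$, with $D^*$ a $y$-translate of $A^*$ and $C^*$ a $z$-translate of $B^*$. Disjointness forces the direction of each crossing in the four "stretching across" conditions of [STY], which therefore read:

- (i) $A_u\cup D_u\Subset A_u^*$, $\ A_c^*\cup D_c^*\Subset A_c$, $\ A_s^*\Subset A_s$;
- (ii) $B_s^*\cup C_s^*\Subset B_s$, $\ B_c\cup C_c\Subset B_c^*$, $\ B_u\Subset B_u^*$;
- (iii) $B_u\Subset A_u^*$, $\ A_c^*\Subset B_c$, $\ D_c^*\Subset C_c$, $\ A_s^*\Subset B_s$;
- (iv) $A_u\cup D_u\Subset B_u^*$, $\ A_c\Subset B_c^*$, $\ B_s^*\cup C_s^*\Subset A_s$.

Let $f_0$ be a $C^2$ diffeomorphism of $\mathbb R^3$ that maps $A,B,C,D$ affinely onto $A^*,B^*,C^*,D^*$, with positive diagonal derivatives. Write these as $\operatorname{diag}(\lambda_u,\lambda_c,\lambda_s)$ on $A\cup D$ and $\operatorname{diag}(\nu_u,\nu_c,\nu_s)$ on $B\cup C$. By (i) and (ii), $\lambda_u,\nu_c>2$ and $\lambda_c,\nu_s<1/2$.

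In [STY], $f_0$ is called a *dimension-reducible heterochaos horseshoe map* if $\lambda_s<\lambda_c^2$ and $\nu_u>\nu_c^2$. We need only the weaker condition
$$\lambda_s<\lambda_c,\qquad \nu_u>\nu_c. \tag{D}$$

For $f$ close to $f_0$, let $\Gamma$, $\Sigma$ and $\Lambda$ be the maximal invariant sets in $A\cup D$, in $B^*\cup C^*$ and in $A\cup B\cup C\cup D$, respectively. The first two are Smale horseshoes of unstable dimensions 1 and 2. The heteroclinic set is
$$\mathscr H=W^u(\Gamma)\cap W^s(\Sigma)\cap\Lambda .$$

Let $K_1$ be the Cantor set generated by the increasing affine maps of $A_c$ onto $A_c^*$ and $D_c^*$. Let $K_2$ be generated likewise by the maps of $B_c^*$ onto $B_c$ and $C_c$. The convex hull of $K_i$ consists of two *halves* and a *central gap*. Each half is $a_i$ times as long as that gap, where
$$a_1=\frac{\lambda_c}{1-2\lambda_c},\qquad a_2=\frac1{\nu_c-2}.$$
These are the constants $a_1,a_2$ of [STY]. Indeed, the formula for $a_1$ there has numerator $(1-\kappa_1)|A_c^*|$ and denominator equal to $(1-\kappa_1)(|A_c|-2|A_c^*|)$, and similarly for $a_2$.

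A *gap* of a Cantor set in $\mathbb R$ is a component of its complement, bounded or not. Two Cantor sets are *interleaved* if neither lies in the closure of a gap of the other. Equivalently, each meets the interior of the other's convex hull. This is an open condition in the Hausdorff metric. Throughout, $\dim$ is Hausdorff dimension.

### What was known

Saiki, Takahasi and Yorke [STY] state the following for dimension-reducible $f_0$ and all $f$ sufficiently $C^2$-close to it.

- **Theorem A.** If $a_1a_2>1$, then $\mathscr H$ is nonempty and totally disconnected, and $\dim\mathscr H<1$. Moreover $1+\frac{\log2}{\log(2+2/a_1)}<\dim W^u(\Gamma)<2$, and likewise for $W^s(\Sigma)$ with $a_2$.
- **Theorem B** (a corollary of A). If $a_1a_2>1$, then $\Gamma$ and $\Sigma$ form a $C^2$-robust heterodimensional cycle.
- **Theorem C.** There is $T_0$ such that $a=\min(a_1,a_2)>T_0$ implies $(1+a^{-1/2})^{-1}<\dim\mathscr H<1$.

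Their proof builds two locally invariant $C^2$ surfaces using the theory of Hirsch, Pugh and Shub [HPS]. It then estimates curvatures, distortion, gap lengths and holonomies. Finally it applies Newhouse's gap lemma [N], his dimension bound, and the theorem of Hunt, Kan and Yorke [HKY]. I know of no other proof; see also the survey [STYY].

### Two corrections

The statements above need two corrections, both justified in the Appendix.

1. In [STY], $\Lambda$ is defined using $B^*\cup C^*$ in place of $B\cup C$. This must be a misprint, since it makes $\mathscr H$ always empty.
2. The proof in [STY] asserts that its two Cantor sets are clearly interleaved. This does not follow from (i)–(iv), and Theorems A and C are false without it. When $a_1a_2>1$, the set $\mathscr H$ is nonempty for all $f$ near $f_0$ **if and only if** $K_1$ and $K_2$ are interleaved.

The theorem below therefore gives A and C for every $f_0$ for which their conclusions hold. The corollary B inherits the interleaving hypothesis. Without it, a robust cycle would depend on $f_0$ outside the four blocks, where the map is unspecified, and I make no claim about that case.

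### The theorem

Put $\delta_i=\log2/\log(2+1/a_i)$.

**Theorem.** *Assume (D) and let $\eta>0$. The following hold for every $f$ sufficiently $C^2$-close to $f_0$.*

*(a) The dimensions of $W^u(\Gamma)$ and $W^s(\Sigma)$ are within $\eta$ of $1+\delta_1$ and $1+\delta_2$, respectively. Also $\dim\mathscr H<\min(\delta_1,\delta_2)+\eta$.*

*(b) If $K_1,K_2$ are interleaved and $a_1a_2>1$, then $\mathscr H\ne\emptyset$ and $W^s(\Gamma)\cap W^u(\Sigma)\neq\emptyset$.*

*(c) If $K_1,K_2$ are interleaved and $N\ge6$ is an integer with $N^2<\min(a_1,a_2)$, then $\dim\mathscr H\ge\log(N-4)/\log N$.*

Theorems A and B follow from (a) and (b), because $\log 2/\log(2+2/a_i)<\delta_i<1$ and a set of dimension less than 1 is totally disconnected.

Theorem C follows with $T_0=10^4$. Let $N$ be the largest integer with $N^2<a$. Then $N\geq100$, and since $\log 96>4.5$,
$$\frac{\log N}{\log(N-4)}-1\le\frac4{(N-4)\log96}<\frac1{N+1}\le\frac1{\sqrt a}.$$

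**What is new.** The surfaces used to reduce the problem to one dimension need be neither smooth nor invariant. Any Lipschitz graphs containing the local unstable and stable sets will do, because distortion can be controlled directly on pairs of points (Lemma 2). As by-products we get the weaker hypothesis (D), the sharper bounds in (a), and an explicit $T_0$.

**What is assumed.** We use the standard coding of a Smale horseshoe and the persistence of transverse intersections between invariant manifolds of saddles [PT]. We also use elementary properties of Hausdorff dimension [F]. These include the mass distribution principle: a set carrying a nonzero measure $\mu$ with $\mu(U)=O((\operatorname{diam}U)^s)$ has dimension at least $s$. Everything else, including the gap lemma, is proved below.

**Credits.** Cones and bounded distortion are classical tools [PT]. Placing a partially hyperbolic set in a surface by an extension theorem is the first step of Bonatti and Crovisier [BC]; here McShane's formula [M] suffices. Lemma 4(b) is a bare-hands version of the Schmidt-game approach to thick sets in [BFS, Y, FY]. That approach gives stronger asymptotic bounds with longer proofs.

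## 2. Differences of orbits

We use the maximum norm and write $x(v),y(v),z(v)$ for the coordinates of $v$. Let $\varepsilon$ bound $f-f_0$ and its first two derivatives on $A,B,C,D$, and likewise $f^{-1}-f_0^{-1}$ on the starred blocks. We take $\varepsilon$ as small as needed in terms of $f_0$. Constants in $O(\cdot)$ depend only on $f_0$. Put $\lambda_\pm=\lambda_c\pm\varepsilon$.

Consider the compact sets
$$W=\{p: f^{-k}p\in A\cup D\ \text{ for all } k\ge1\},\qquad W'=\{p:f^kp\in B^*\cup C^*\ \text{ for all } k\ge1\}.$$
Using (i)–(iii), fix compact intervals $J_u,J_s$ with
$$A_u\cup D_u\cup B_u\Subset J_u\Subset A_u^*,\qquad B_s^*\cup C_s^*\cup A_s^*\Subset J_s\Subset B_s .$$
Replacing $f$ by $f^{-1}$ and exchanging $x$ with $z$ turns (i) into (ii) and preserves (D). So each statement below about $W,J_u,K_1,a_1$ has a *twin* about $W',J_s,K_2,a_2$, with the same proof.

**Itineraries.** Name the blocks $A,D$ as $A_0,A_1$, so that $f_0(A_0)$ has the smaller $y$-coordinates. For $p\in W$ write $p_k=f^{-k}p\in W$. The *itinerary* $\omega=\omega_1\omega_2\cdots$ of $p$ is defined by $p_k\in A_{\omega_k}$.

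Let $g_i$ be the $y$-component of $f_0|_{A_i}$, and let $\pi(\omega)\in K_1$ be the point of $\bigcap_n g_{\omega_1}\circ\cdots\circ g_{\omega_n}(A_c)$. The $z$-component of $f_0$ is the same affine map on $A_0$ and $A_1$; let $z_*\in\operatorname{int}A_s^*$ be its fixed point. These maps have slopes less than $1/2$, and each step of $f$ adds an error of at most $\varepsilon$. Hence
$$|y(p)-\pi(\omega)|\le2\varepsilon,\qquad |z(p)-z_*|\le2\varepsilon. \tag{1}$$
Let $2\beta$ be the length of the central gap of $K_1$. By (1),
$$y(p)-y(q)\ge\beta\quad\text{if the itineraries of $p$ and $q$ begin with 1 and 0, respectively.}\tag{2}$$

**Secants.** Let $p,q$ lie in the same block among $A,B,C,D$, and let $L$ be the derivative of $f_0$ there. By convexity,
$$f(p)-f(q)=(L+E)(p-q),\quad E=\int_0^1 \big[f'(q+t(p-q))-L\big]\,dt,\quad\|E\|\le\varepsilon. \tag{3}$$
Define the cones $\mathcal C^u=\{v:|x(v)|>\|v\|/2\}$ and $\mathcal C^s=\{v:|z(v)|>\|v\|/2\}$. For such $p,q$,
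$$p-q\in\mathcal C^u\ \Rightarrow\ f(p)-f(q)\in\mathcal C^u,\qquad f(p)-f(q)\in\mathcal C^s\ \Rightarrow\ p-q\in\mathcal C^s. \tag{4}$$
Indeed, (D) gives $L=\operatorname{diag}(l_1,l_2,l_3)$ with $l_1>l_2>l_3>0$. If $v\in\mathcal C^u$, the first coordinate of $(L+E)v$ has modulus at least $(l_1-2\varepsilon)|x(v)|$, and the others have modulus at most $2(l_2+\varepsilon)|x(v)|$. This proves the first implication. The second is the same computation for $(L+E)^{-1}=L^{-1}+O(\varepsilon)$.

Now suppose $p,q\in W$ share their first $n$ symbols, and put $d_k=p_k-q_k$. By (3), $d_{k-1}=(L+E_k)d_k$ for $1\le k\le n$, with $L=\operatorname{diag}(\lambda_u,\lambda_c,\lambda_s)$.

Let $0<k<n$. If $\|d_k\|=|x(d_k)|$, then $\|d_{k-1}\|\ge(\lambda_u-\varepsilon)\|d_k\|$. Otherwise $\|d_k\|\le\lambda_+\|d_{k+1}\|$. In both cases $\|d_k\|\le\frac12\max(\|d_{k-1}\|,\|d_{k+1}\|)$. Since $\operatorname{diam}W\le2$, iterating gives
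$$\|p_k-q_k\|\le2\cdot2^{-\min(k,\,n-k)}\qquad(0\le k\le n). \tag{5}$$

**Lemma 1.** *If $p,q\in W$, then $p-q\notin\mathcal C^s$.*

*Proof.* Suppose $d_0=p-q\in\mathcal C^s$. If the itineraries first differ at place $n+1$, then $d_n\in\mathcal C^s$ by (4). But (1) and (2) give $|z(d_n)|\le4\varepsilon$ and $|y(d_n)|\ge\beta$, a contradiction.

If the itineraries are equal, every $d_k$ lies in $\mathcal C^s$, so $|z(d_{k-1})|\le(\lambda_s+2\varepsilon)|z(d_k)|$ for all $k$. The $d_k$ are bounded, so $z(d_0)=0$, again a contradiction. ∎

**Central pairs.** Call a pair of distinct points $p,q\in W$ *central* if $p-q\notin\mathcal C^u$. Suppose such a pair shares its first $n$ symbols. By (4) and Lemma 1, none of $d_0,\dots,d_n$ lies in $\mathcal C^u\cup\mathcal C^s$. Therefore
$$d_k=y(d_k)\,v_k,\qquad v_k=(s_k,1,t_k),\qquad |s_k|,|t_k|\le\tfrac12 .$$
Put $e_k=E_kv_k$ and $\rho_k=y(d_{k-1})/y(d_k)$. Equation (3) becomes
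$$\rho_kv_{k-1}=Lv_k+e_k,\qquad\rho_k=\lambda_c+y(e_k)\in[\lambda_-,\lambda_+]\qquad(1\le k\le n). \tag{6}$$
Thus $y(d_0)=\rho_1\cdots\rho_n\,y(d_n)$, where $|y(d_n)|\le1$. Since $y(d_0)\neq0$, *the two itineraries of a central pair differ*. If they first differ at place $n+1$, where $p$ has 1 and $q$ has 0, then (2) gives
$$\beta\lambda_-^n\le y(p)-y(q)=\|p-q\|\le\lambda_+^n. \tag{7}$$

The next lemma is the key estimate, and the only place where second derivatives are used.

**Lemma 2.** *Let $(p,q)$ and $(\tilde p,\tilde q)$ be central pairs, with all four points sharing their first $n$ symbols. Then, uniformly in $n$,*
$$\frac{\rho_1\cdots\rho_n}{\tilde\rho_1\cdots\tilde\rho_n}=1+O(\varepsilon).$$

*Proof.* Let $\Delta$ denote a quantity for the first pair minus the same quantity for the second. Put
$$S=\sum_{k=0}^n|\Delta s_k|,\qquad T=\sum_{k=0}^n|\Delta t_k|,\qquad V=S+T .$$
By the integral formula in (3), $\|\Delta E_k\|\le\varepsilon\max(\|p_k-\tilde p_k\|,\|q_k-\tilde q_k\|)$. So (5) gives $\sum_k\|\Delta E_k\|\le8\varepsilon$. Since $\Delta e_k=E_k\Delta v_k+(\Delta E_k)\tilde v_k$, we get
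$$\sum_{k=1}^n\|\Delta e_k\|\le\varepsilon(V+8). \tag{8}$$

We claim that $V=O(1)$. By (6),
$$r_k:=\lambda_cv_{k-1}-Lv_k=e_k-y(e_k)v_{k-1}.$$
The right-hand side shows that $\|\Delta r_k\|\le2\|\Delta e_k\|+\varepsilon\|\Delta v_{k-1}\|$. Hence
$$R:=\sum_{k=1}^n\|\Delta r_k\|\le\varepsilon(3V+16).$$
The first and third coordinates of $\Delta r_k$ are $\lambda_c\Delta s_{k-1}-\lambda_u\Delta s_k$ and $\lambda_c\Delta t_{k-1}-\lambda_s\Delta t_k$. Apply the triangle inequality, sum over $k$, and use $|\Delta s_0|,|\Delta t_n|\le1$. This gives
$$\lambda_u(S-1)\le\lambda_cS+R,\qquad\lambda_c(T-1)\le\lambda_sT+R .$$
Because $\lambda_u>\lambda_c>\lambda_s$, it follows that $V=O(1+R)=O(1)+O(\varepsilon)V$. For small $\varepsilon$ this proves the claim.

Now (6) and (8) give $\sum_k|\Delta\rho_k|=O(\varepsilon)$. Since $\rho_k,\tilde\rho_k\ge\lambda_c/2$, also $\sum_k|\Delta\log\rho_k|=O(\varepsilon)$. ∎

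## 3. Every Lipschitz section is thick

Call a Cantor set *$\tau$-thick* if any two distinct gaps $G,G'$, not both unbounded, satisfy
$$\operatorname{dist}(G,G')\ge\tau\min(|G|,|G'|).$$
This is one form of Newhouse's condition that the thickness be at least $\tau$.

**Lemma 3.** *Let $\psi:\mathbb R^2\to J_u$ be $\frac12$-Lipschitz. For each itinerary $\omega$, exactly one point $p^\omega\in W$ with that itinerary lies on the graph $x=\psi(y,z)$. The numbers $y(p^\omega)$ form an $(a_1-O(\varepsilon))$-thick Cantor set, within Hausdorff distance $2\varepsilon$ of $K_1$.*

*Proof.* **Existence.** Say that a path *crosses* $A_i$ if it lies in $A_i$ and joins the two faces $x=\text{const}$. By (i), the $f$-image of such a path has $(y,z)\in A_c\times A_s$, and its $x$-coordinate runs from one side of $J_u$ to the other. So the image contains paths crossing $A_0$ and $A_1$. It also meets the graph, by the intermediate value theorem.

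Start from a path crossing $A_{\omega_n}$ and apply this $n$ times. We find that the compact set
$$\{p\text{ on the graph}: f^{-k}p\in A_{\omega_k}\text{ for }1\le k\le n\}$$
is nonempty. These sets decrease with $n$, so they have a common point $p^\omega$.

**Order.** Any two distinct points of $W$ on the graph form a central pair. Hence $p^\omega$ is unique. By (7), the map $\omega\mapsto y(p^\omega)$ is continuous and strictly increasing for the lexicographic order. Its image is a Cantor set, and (1) puts it within $2\varepsilon$ of $K_1$.

**Thickness.** Let $w$ be a word of length $n\geq0$. Consider the four points $p^\omega$ with
$$\omega=w00^\infty,\quad w01^\infty,\quad w10^\infty,\quad w11^\infty .$$
Their $y$-coordinates bound three consecutive intervals $I_{w0},G_w,I_{w1}$. The open intervals $G_w$ are exactly the bounded gaps of our Cantor set.

By (1), the images of the four points under $f^{-n}$ have $y$-coordinates within $2\varepsilon$ of the endpoints of the two halves of $K_1$. Their consecutive differences are therefore in the proportion $a_1:1:a_1$, up to $O(\varepsilon)$. Lemma 2 carries this proportion back to time $0$:
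$$|I_{wi}|/|G_w|=a_1+O(\varepsilon)\qquad(i=0,1).$$

Take two distinct gaps, not both unbounded. Among the bounded ones, choose $G_w$ with $w$ of greatest length. The other gap lies outside $I_{w0}\cup G_w\cup I_{w1}$, so its distance from $G_w$ is at least $(a_1-O(\varepsilon))|G_w|$. ∎

## 4. Two thick Cantor sets

**Lemma 4.** *Let $\Omega_1,\Omega_2$ be interleaved Cantor sets, with $\Omega_i$ being $\tau_i$-thick.*

*(a) (Newhouse.) If $\tau_1\tau_2>1$, then $\Omega_1\cap\Omega_2\neq\emptyset$.*

*(b) If $\tau_1,\tau_2\ge N^2$ for an integer $N\ge6$, then $\dim(\Omega_1\cap\Omega_2)\ge\log(N-4)/\log N$.*

*Proof.* (a) Suppose the sets are disjoint. Then their gaps cover $\mathbb R$, and by compactness finitely many suffice. Take a minimal such cover $U_1,\dots,U_m$, ordered from left to right. Only $U_1$ and $U_m$ are unbounded. Consecutive members overlap, so they are alternately gaps of the two sets.

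If $m\le3$, one set lies in the gap $U_2$ of the other, contrary to interleaving. So $m\ge4$, and the least length $\ell_i$ of a gap of $\Omega_i$ in the cover is finite for $i=1,2$. For $1<j<m$ we have $|U_j|\ge\operatorname{dist}(U_{j-1},U_{j+1})$. Hence $\ell_1\ge\tau_2\ell_2$ and $\ell_2\ge\tau_1\ell_1$, contradicting $\tau_1\tau_2>1$.

(b) Call a nondegenerate compact interval $J$ *good* if every gap of either set that meets $J$ has length at most $|J|/N$.

*There is a good interval.* We may assume that the convex hull $I$ of $\Omega_1$ is no longer than that of $\Omega_2$. Then $I$ meets at most one unbounded gap of $\Omega_2$. Let $U$ be a longest gap of $\Omega_2$ meeting $I$, possibly unbounded.

Since $I\not\subset\overline U$, the set $I\setminus U$ has a nondegenerate component $J$. It adjoins $U$ at one end and an unbounded gap of $\Omega_1$ at the other. Any gap $G$ meeting $J$ is bounded. It is no longer than the adjoining gap of its own set, and lies within distance $|J|$ of that gap. Thickness gives $N^2|G|\le|J|$, so $J$ is good.

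*A good interval has $N-4$ good pieces.* Cut a good $J$ into $N$ equal closed pieces. By thickness, at most one gap of each set that meets $J$ is longer than $|J|/N^2$. Such a gap is open and has length at most $|J|/N$, so it meets at most two pieces. The remaining pieces, at least $N-4$ of them, are good.

Iterate, keeping exactly $N-4$ good pieces each time. The limit set meets no gap, so it lies in $\Omega_1\cap\Omega_2$. Give each interval of generation $n$ mass $(N-4)^{-n}$. A set of diameter at most $N^{-n}|J|$ meets at most three of them. The mass distribution principle gives the bound. ∎

## 5. Proof of the Theorem

First note that
$$W^u(\Gamma)=\bigcup_{n\ge0}f^n(W),\qquad W^s(\Sigma)=\bigcup_{n\ge0}f^{-n}(W'). \tag{9}$$
Indeed, (i) gives $\Gamma\subset\operatorname{int}(A\cup D)$, so a backward orbit approaching $\Gamma$ eventually stays in $A\cup D$. Conversely, by (5), each point of $W$ is backward asymptotic to a point of $\Gamma$ with the same itinerary. The second identity is the twin of the first.

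### Parts (b) and (c)

Lemma 1 says that on $W$ the coordinate $z$ is a $\frac12$-Lipschitz function of $(x,y)$. By (1) its values lie in $J_s$. Extend it to $\mathbb R^2$ by McShane's formula
$$\xi\longmapsto\min_{p\in W}\Big(z(p)+\tfrac12\big\|\xi-(x(p),y(p))\big\|\Big),$$
and truncate the values to $J_s$. Do the same for $W'$. We obtain $\frac12$-Lipschitz functions $\phi:\mathbb R^2\to J_s$ and $\psi:\mathbb R^2\to J_u$ with
$$W\subset\{z=\phi(x,y)\},\qquad W'\subset\{x=\psi(y,z)\}.$$

Let $\mathcal L$ be the intersection of these two graphs. If $p,q\in\mathcal L$, then $p-q\notin\mathcal C^u\cup\mathcal C^s$, so $\|p-q\|=|y(p)-y(q)|$. Consequently $y$ maps $W\cap W'$ isometrically onto $\Omega_1\cap\Omega_2$, where
$$\Omega_1=y(W\cap\mathcal L),\qquad\Omega_2=y(W'\cap\mathcal L).$$

Now $W\cap\mathcal L$ is the section of $W$ by the graph of $\psi$, and $W'\cap\mathcal L$ is the section of $W'$ by the graph of $\phi$. By Lemma 3 and its twin, $\Omega_i$ is an $(a_i-O(\varepsilon))$-thick Cantor set within $2\varepsilon$ of $K_i$. For small $\varepsilon$ the two sets are interleaved. Lemma 4 shows that $W\cap W'$ is nonempty in case (b), and has dimension at least $\log(N-4)/\log N$ in case (c).

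Next we check that $W\cap W'\subset\mathscr H$. By (9) it suffices to show that $f^kp\in B\cup C$ for $p\in W\cap W'$ and $k\ge0$. Since $f^kp\in W'$, the twin of (1) puts its $(x,y)$-coordinates within $2\varepsilon$ of $\{x_*\}\times K_2$, where $x_*$ is the twin of $z_*$. By (ii) this compact set lies in the interior of $B_u\times(B_c\cup C_c)$. Also $z(f^kp)\in J_s\subset B_s$: for $k=0$ because $p\in W$, and for $k\ge1$ because $f^kp\in B^*\cup C^*$. So $f^kp\in B\cup C$.

It remains to close the cycle in (b). For $f_0$, the stable manifold of the fixed point $P\in A$ contains $\{x(P)\}\times A_c\times A_s$. The unstable manifold of the fixed point $Q\in B^*$ contains $B_u^*\times B_c^*\times\{z(Q)\}$. By (iv) these rectangles cross transversally at interior points. The intersection persists for $f$, so $W^s(\Gamma)\cap W^u(\Sigma)\ne\emptyset$.

### Part (a)

Put $\delta(t)=\log2/\log(1/t)$. Then $\delta(\lambda_\pm)\to\delta_1$ as $\varepsilon\to0$.

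**The unstable set.** Let $W_0=\{p\in W:x(p)\in J_u\}$. Since $f^{-1}W\subset W_0\subset W$, (9) gives $\dim W^u(\Gamma)=\dim W_0$.

By Lemma 3 with constant $\psi$, the set $W_0$ contains exactly one point $h(x,\omega)$ with given first coordinate $x\in J_u$ and itinerary $\omega$. Two points with the same itinerary are not a central pair, so
$$\|h(x,\omega)-h(x',\omega)\|\le2|x-x'|.$$
Two distinct points with the same $x$ are a central pair, so (7) applies to them. Hence $W_0$ is covered by $2^n\lceil\lambda_+^{-n}\rceil$ sets of diameter at most $3\lambda_+^n$. This gives $\dim W_0\le1+\delta(\lambda_+)$.

For the lower bound, let $\mu$ be the image under $h$ of Lebesgue measure times the $(\frac12,\frac12)$ Bernoulli measure. Let $U\subset W_0$ have diameter less than $\beta\lambda_-^n/3$. If $h(x,\omega)$ and $h(x',\omega')$ lie in $U$, then $\|h(x,\omega)-h(x,\omega')\|<\beta\lambda_-^n$. By (7), $\omega$ and $\omega'$ share their first $n$ symbols. Thus
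$$\mu(U)\le\lambda_-^n\,2^{-n}=(\lambda_-^n)^{1+\delta(\lambda_-)}.$$
The mass distribution principle gives $\dim W_0\ge1+\delta(\lambda_-)$. The twin argument handles $W^s(\Sigma)$.

**The heteroclinic set.** By (9), $\mathscr H$ is covered by the iterates of the countably many sets
$$H=\{p\in W\cap f^{-m}W':\ f^jp\in X_j\text{ for }0\le j<m\},$$
where $m\ge0$ and $X_j\in\{A,B,C,D\}$.

Let $p,q\in H$ be distinct. The twin of Lemma 1 gives $f^mp-f^mq\notin\mathcal C^u$. By (4), $p-q\notin\mathcal C^u$, so the pair is central. By (7), $H$ is covered by $2^n$ sets of diameter at most $\lambda_+^n$, for every $n$. Hence $\dim H\le\delta(\lambda_+)$.

Symmetrically, Lemma 1 and (4) give $f^mp-f^mq\notin\mathcal C^s$. The twin of (7) then yields $\dim H=\dim f^m(H)\le\delta(\nu_c^{-1}+\varepsilon)$. Both bounds are independent of $H$, so $\dim\mathscr H<\min(\delta_1,\delta_2)+\eta$ for small $\varepsilon$. ∎

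## Appendix. The two corrections are necessary

Nothing here is used in the proof above.

**The definition of $\Lambda$.** Suppose $\Lambda$ is taken to be the maximal invariant set in $A\cup D\cup B^*\cup C^*$, as printed in [STY]. The set $f(A\cup D)$ is disjoint from $B^*\cup C^*$. So an orbit of $\Lambda$ that visits $A\cup D$ stays there afterwards, and $W^u(\Gamma)\cap\Lambda=\Gamma$. Since $\Gamma$ and $\Sigma$ are disjoint compact invariant sets, $\mathscr H=\emptyset$.

We now return to the definition of $\Lambda$ in Section 1.

**Proposition.** *If $a_1a_2>1$ and $K_1,K_2$ are not interleaved, then $\mathscr H=\emptyset$ for some $f$ arbitrarily $C^2$-close to $f_0$.*

*Proof.* Let $I_i$ be the convex hull of $K_i$, let $G_i$ be its central gap, and put $\gamma_i=|G_i|$. By (iii), each $I_i$ has one half in $B_c$ and the other in $C_c$. So $G_1$ meets $G_2$, and failure of interleaving means that $I_2\subset\overline{G_1}$ or $I_1\subset\overline{G_2}$.

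The disjoint intervals $B_c$ and $C_c$ differ by a translation of length $(a_2+1)\gamma_2$. Hence $|B_c|<(a_2+1)\gamma_2$. Likewise $|A_c^*|<(a_1+1)\gamma_1$.

Suppose $I_2\subset\overline{G_1}$. Then $a_2\gamma_2<\gamma_1$. Also $B_c$ contains non-overlapping halves of $I_1$ and $I_2$, so $a_1\gamma_1<\gamma_2$. Together these contradict $a_1a_2>1$.

Therefore $I_1\subset\overline{G_2}$, and
$$|A_c|-|I_1|=\frac{|A_c^*|-a_1\gamma_1}{\lambda_c}<\frac{\gamma_1}{\lambda_c}=\frac{|I_1|}{a_1}\le\frac{\gamma_2}{a_1}<a_2\gamma_2 .$$
As $A_c\supset I_1$ and each half of $I_2$ has length $a_2\gamma_2$, this gives $A_c\subset I_2$.

Let $f$ be $f_0$ followed by a diffeomorphism close to the identity that translates $A^*$ and $D^*$ slightly towards each other and fixes $B^*\cup C^*$ pointwise. Then $f$ is again affine on the four blocks, with the same $A_c$ and $I_2$, and now $I_1\subset G_2$. If this inclusion already holds, take $f=f_0$.

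An orbit in $\mathscr H$ would have a first point $p$ in $B\cup C$, and $y(p)\in K_1\subset G_2$. Any point of $B\cup C$ whose $y$-coordinate is outside the two halves of $I_2$ is mapped to a point with $y\notin I_2$, hence outside $A\cup D$. By induction, the forward orbit of $p$ stays in $B\cup C$. This forces $y(p)\in K_2$, a contradiction. ∎

**Example.** The non-interleaved case does occur. Fix $\lambda\in(1/3,1/2)$ and a small $b>0$. Take
$$A_u=A_s^*=[0.1,0.2],\qquad D_u=B_s^*=[0.3,0.4],\qquad B_u=C_s^*=[0.5,0.6],$$
and $A_u^*=B_u^*=A_s=B_s=[0,1]$. In the coordinate $2y-1$, take
$$B_c^*=[-1,1],\qquad C_c=-B_c=[b^3,\,b^3+2\lambda],$$
$$A_c=[-b,b],\qquad D_c^*=-A_c^*=[b^2,\,b^2+2\lambda b].$$

Conditions (i)–(iv) hold. The four orientation-preserving affine maps extend to a diffeomorphism $f_0$ of $\mathbb R^3$ by the disc theorem [H, Ch. 8]. It is dimension-reducible, since $\lambda_s=0.1<\lambda^2=\lambda_c^2$ and $\nu_u=10>\lambda^{-2}=\nu_c^2$. The common value $a_1=a_2=\lambda/(1-2\lambda)$ can be any number greater than 1.

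As $b\to0$, the interval $I_1$ shrinks to the centre of $G_2$, while $|G_2|>2\lambda/(a_2+1)$. So $I_1\subset G_2$ for small $b$, and $\mathscr H$ is empty for $f_0$ itself.

## References

[BC] C. Bonatti, S. Crovisier, *Center manifolds for partially hyperbolic set without strong unstable connections*, arXiv:1401.2452.

[BFS] R. Broderick, L. Fishman, D. Simmons, *Quantitative results using variants of Schmidt's game: dimension bounds, arithmetic progressions, and more*, arXiv:1703.09015.

[F] K. Falconer, *Fractal Geometry: Mathematical Foundations and Applications*, Wiley, 1990.

[FY] K. Falconer, A. Yavicoli, *Intersections of thick compact sets in $\mathbb R^d$*, arXiv:2102.01186.

[H] M. W. Hirsch, *Differential Topology*, Springer, 1976.

[HKY] B. Hunt, I. Kan, J. A. Yorke, *When Cantor sets intersect thickly*, Trans. Amer. Math. Soc. 339 (1993), 869–888.

[HPS] M. W. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.

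[M] E. J. McShane, *Extension of range of functions*, Bull. Amer. Math. Soc. 40 (1934), 837–842.

[N] S. Newhouse, *Nondensity of Axiom A(a) on $S^2$*, Proc. Sympos. Pure Math. 14 (1970), 191–202.

[PT] J. Palis, F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations*, Cambridge University Press, 1993.

[STY] Y. Saiki, H. Takahasi, J. A. Yorke, *Hausdorff dimension of Cantor intersections and robust heterodimensional cycles for heterochaos horseshoe maps*, arXiv:2011.12264. All comments above refer to the arXiv text.

[STYY] Y. Saiki, H. Takahasi, K. Yamamoto, J. A. Yorke, *The dynamics of the heterochaos baker maps*, arXiv:2401.00836.

[Y] A. Yavicoli, *Patterns in thick compact sets*, arXiv:1910.10057.
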